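\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{table}{section}
\numberwithin{equation}{section}

\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\card}[1]{\lvert #1\rvert}
\newcommand{\All}{\mathsf{\Omega}}
\newcommand{\Few}{\All^{[\leq k]}}
\newcommand{\Con}{\mathsf{C}}
\newcommand{\Mon}{\mathsf{M}}
\newcommand{\Ant}{\overline{\mathsf{M}}}
\newcommand{\Rfl}{\mathsf{R}}
\newcommand{\Prj}{\mathsf{J}}
\newcommand{\MU}{\mathsf{MU}^{k}_{01}}
\newcommand{\Uk}[1]{\mathsf{U}^{k}_{#1}}
\newcommand{\thr}{\mathrm{th}^{k+1}_{k}}
\newcommand{\down}{{\downarrow}}
\DeclareMathOperator{\Id}{Id}
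\DeclareMathOperator{\Pol}{Pol}

\begin{document}

\title[Near-unanimity-closed minions: a short proof]{A short proof of the classification of near-unanimity-closed minions of Boolean functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lehtonen's classification of the $(\Prj,\MU)$-clonoids of Boolean functions is given a short, self-contained proof.
Up to the zero functions, each such clonoid is obtained by intersecting the set of minorants of its members with some of eleven fixed classes, and the classification is read off from this identity.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{minion} is a set of functions of several arguments that is closed under permuting and identifying arguments and adding fictitious ones.
If it is also closed under composition with a clone $C_1$ from the right and with a clone $C_2$ from the left, then it is a \emph{$(C_1,C_2)$-clonoid}.
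Such classes were characterized by means of relation pairs by Pippenger~\cite{Pippenger} and by Couceiro and Foldes~\cite{CouFol}.
They are used in the study of equational classes~\cite{AicMay} and of promise constraint satisfaction~\cite{BBKO}.

Let $\Prj$ be the clone of projections on $\{0,1\}$.
Sparks~\cite[Theorem~1.3]{Sparks} proved that a Boolean clone $C$ admits only finitely many $(\Prj,C)$-clonoids exactly when it contains a near-unanimity operation.
Lehtonen then determined these clonoids, first when $C$ contains the majority operation~\cite{Leh-SM}, and then in the remaining cases~\cite{Leh-NU}.
The main theorem of the latter paper, \cite[Theorem~6.1.1]{Leh-NU}, lists the $(\Prj,\MU)$-clonoids for all $k \geq 2$, where $\MU$ consists of the monotone idempotent functions that are $1$-separating of rank $k$.
Its proof, the only one we know of, identifies the lower covers of each listed class and shows that the class is generated by every subset lying in none of them.
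This takes twenty-one propositions on generating sets, supported by an analysis of five extensions of the minorant-minor order \cite[Subsections~4.5, 6.3, 6.4]{Leh-NU}.

The purpose of this paper is to prove the same theorem without lower covers or generating sets.
We start from an arbitrary nonempty clonoid $K$ and show that
\begin{equation}
\label{eq:intro}
K \cup \Con_0 = \down K \cap E_K .
\end{equation}
Here $\Con_0$ is the set of zero functions, $\down K$ is the set of minorants of members of $K$, and $E_K$ is the intersection of those classes $\Pol(\rho,\leq)$, $\rho \subseteq \{0,1\}^2$, that contain $K$.
Two observations then replace the long parts of the original proof.
First, there are only sixteen relations $\rho$, so all the classes $\Pol(\rho,\leq)$ fit into one small table.
Second, if the ideal that occurs as a parameter in the theorem is taken from $\down K$, then it has the required closure properties automatically.

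The theorem and the notation are Lehtonen's, and several ingredients of the proof have earlier sources.
The two factors in \eqref{eq:intro} correspond to the two conditions in his semibisectability criterion \cite[Lemma~5.3]{Leh-NU}, which is applied there to one class at a time.
Lemma~\ref{lem:U} below is part of \cite[Proposition~4.3.4]{Leh-NU}.
The induction in Lemma~\ref{lem:down} is that of Baker and Pixley~\cite{BakPix}; Sparks~\cite[Theorem~2.1]{Sparks} applied their theorem to clonoids, forming minors by matching columns as we do in Proposition~\ref{prop:key}.
Writing a function as a join of meets is the standard argument for rings of sets~\cite{Birkhoff}.
For a fixed arity, the separation into order conditions and conditions on $k$ true points is also visible in the plain bases of Creignou, Kolaitis, and Zanuttini~\cite{CKZ}.
None of these results is assumed here, and neither is Post's classification of Boolean clones.

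Section~\ref{sec:prelim} fixes the notation.
The classes $\down K$ are treated in Section~\ref{sec:minorant}, and the classes $E_K$ and the identity \eqref{eq:intro} in Section~\ref{sec:basic}.
The theorem is stated and proved in Section~\ref{sec:main}, and Section~\ref{sec:final} records two by-products.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Minors and minions}

Let $[n] := \{1,\dots,n\}$, and let $\All$ be the set of all Boolean functions $f \colon \{0,1\}^n \to \{0,1\}$, $n \geq 1$.
The \emph{true points} of $f$ are the elements of $f^{-1}(1)$, and the other tuples are its \emph{false points}.
For $T \subseteq \{0,1\}^n$, the $n$-ary function with set of true points $T$ is denoted by $\chi_T$.
We write $f \leqq g$ if $f$ and $g$ have the same arity and $f^{-1}(1) \subseteq g^{-1}(1)$; then $f$ is a \emph{minorant} of $g$, and $g$ is a \emph{majorant} of $f$.

For $\sigma \colon [m] \to [n]$ and $\vect{a} \in \{0,1\}^n$, put $\vect{a}\sigma := (a_{\sigma(1)},\dots,a_{\sigma(m)})$.
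The \emph{minors} of an $m$-ary function $g$ are the functions $g_\sigma$ given by $g_\sigma(\vect{a}) := g(\vect{a}\sigma)$.
A \emph{minion} is a subset of $\All$ closed under minors.
A nonempty minion has members of every arity.

\subsection{Classes of Boolean functions}

Write $\vect{0}$ and $\vect{1}$ for the constant tuples and $\overline{\vect{a}}$ for the complement of $\vect{a}$.
For $K \subseteq \All$ and $a,b \in \{0,1\}$, put
\[
K_{a*} := \{ f \in K \mid f(\vect{0}) = a \}, \quad
K_{*b} := \{ f \in K \mid f(\vect{1}) = b \}, \quad
K_{ab} := K_{a*} \cap K_{*b}.
\]
The classes $\All_{\leq}$, $\All_{\geq}$, and $\All_{=}$ are defined by $f(\vect{0}) \leq f(\vect{1})$, $f(\vect{0}) \geq f(\vect{1})$, and $f(\vect{0}) = f(\vect{1})$, respectively.
We write $\Mon$ for the monotone functions, $\Ant$ for the antitone functions, and $\Rfl$ for the \emph{reflexive} functions, i.e., those with $f(\vect{a}) = f(\overline{\vect{a}})$ for all $\vect{a}$.
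Finally, $\Con$ is the class of constant functions, and $\Con_a := \Con_{aa}$.
The classes $\All_{a*}$, $\All_{*b}$, $\Mon$, $\Ant$, and $\Rfl$ are minions, because $\vect{a} \mapsto \vect{a}\sigma$ preserves $\vect{0}$, $\vect{1}$, the order, and complementation.

\subsection{Clonoids}

Fix an integer $k \geq 2$.
The clone $\MU$ consists of those $h \in \Mon_{01}$ for which every set of at most $k$ true points has a coordinate where all its members are $1$.
In particular, it contains $x \wedge (y_1 \vee \dots \vee y_m)$ for all $m \geq 1$.
It also contains the $(k+1)$-ary function $\thr$, whose true points are the tuples with at most one $0$.

From now on, \emph{clonoid} means $(\Prj,\MU)$-clonoid, that is, a minion $K$ such that $h(f_1,\dots,f_m) \in K$ whenever $h \in \MU$ is $m$-ary and $f_1,\dots,f_m \in K$ have a common arity.
Intersections of clonoids are clonoids.

\begin{lemma}
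\label{lem:zero}
The classes $\All_{a*}$ and $\All_{*a}$ are clonoids for $a \in \{0,1\}$.
If $K$ is a clonoid and $\Con_0 \nsubseteq K$, then $K \subseteq \All_{1*}$ or $K \subseteq \All_{*1}$; in particular, $K \cap \Con_0 = \emptyset$.
\end{lemma}

\begin{proof}
The first claim holds because $h(a,\dots,a) = a$ for $h \in \MU$.
If $f,g \in K$ satisfy $f(\vect{0}) = 0$ and $g(\vect{1}) = 0$, then $K$ contains $f(x,\dots,x) \wedge g(x,\dots,x)$.
This is the unary zero function, and its minors make up $\Con_0$.
\end{proof}

\section{Minorant minions}
\label{sec:minorant}

We first recall from \cite{Leh-NU} the notions needed to state the theorem.

\begin{definition}
The \emph{minorant-minor} quasiorder $\sqsubseteq$ is the least transitive relation on $\All$ such that $f \sqsubseteq g$ whenever $f$ is a minorant or a minor of $g$.
Let
\[
\mathcal{X} := \{ \All_{*1}, \All_{1*}, \Mon, \Ant, \Rfl \}.
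\]
Each $X \in \mathcal{X}$ includes $\Con_1$ and is closed under conjunction, so every $f$ has a least majorant $f^X$ in $X$.
Let $\sqsubseteq_X$ be the least transitive relation that extends $\sqsubseteq$ and satisfies $f^X \sqsubseteq_X f$ for all $f$.

Let $\Few$ be the set of functions with at most $k$ true points.
Restrict $\sqsubseteq$ and $\sqsubseteq_X$ to $\Few$, and denote the resulting families of downsets, the empty one included, by $\Id(\Few)$ and $\Id(\Few_X)$.
Thus $\Id(\Few_X) \subseteq \Id(\Few)$.
For $\Theta \in \Id(\Few)$, put
\[
\Uk{\Theta} := \{ f \in \All \mid \text{$\chi_T \in \Theta$ for all $T \subseteq f^{-1}(1)$ with $\card{T} \leq k$} \}.
\]
\end{definition}

The set $T$ may be empty, so $\Uk{\emptyset} = \emptyset$.
In \cite{Leh-NU}, the requirement is that $\chi_T \sqsubseteq \theta$ for some $\theta \in \Theta$, which is the same because $\Theta$ is a downset.

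\begin{lemma}
\label{lem:U}
For every $\Theta \in \Id(\Few)$, the class $\Uk{\Theta}$ is a clonoid.
\end{lemma}

\begin{proof}
Let $f \in \Uk{\Theta}$, and let $T$ be a set of at most $k$ true points of $f_\sigma$.
Then $S := \{ \vect{a}\sigma \mid \vect{a} \in T \}$ is a set of at most $k$ true points of $f$, so $\chi_S \in \Theta$.
Since $\chi_T \leqq (\chi_S)_\sigma$, we get $\chi_T \in \Theta$.

Now let $h \in \MU$ and $f_1,\dots,f_m \in \Uk{\Theta}$, and let $T$ be a set of at most $k$ true points of $h(f_1,\dots,f_m)$.
The tuples $(f_1(\vect{a}),\dots,f_m(\vect{a}))$, $\vect{a} \in T$, are true points of $h$, so they all have a $1$ in some coordinate $i$.
Then $T \subseteq f_i^{-1}(1)$, and again $\chi_T \in \Theta$.
\end{proof}

For a clonoid $K$, define
\[
\down K := \{ f \in \All \mid \text{$f \leqq g$ for some $g \in K$} \},
\qquad
\Theta_K := \down K \cap \Few .
\]
If $K \neq \emptyset$, then $\Con_0 \subseteq \Theta_K$.

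\begin{lemma}
\label{lem:down}
Let $K$ be a clonoid.
\begin{enumerate}[label={\upshape(\roman*)}]
\item\label{down:U} $\Theta_K \in \Id(\Few)$ and $\down K = \Uk{\Theta_K}$.
\item\label{down:X} If $X \in \mathcal{X}$ and $\emptyset \neq K \setminus \Con_0 \subseteq X$, then $\Theta_K \in \Id(\Few_X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{down:U}
The set $\down K$ is closed under minorants, and it is closed under minors because $f \leqq g$ implies $f_\sigma \leqq g_\sigma$.
Hence it is a downset of $\sqsubseteq$, and $\Theta_K \in \Id(\Few)$.
The inclusion $\down K \subseteq \Uk{\Theta_K}$ is clear.

Conversely, let $f \in \Uk{\Theta_K}$.
We show by induction on $\card{T}$ that $\chi_T \in \down K$ for all $T \subseteq f^{-1}(1)$; the case $T = f^{-1}(1)$ gives $f \in \down K$.
For $\card{T} \leq k$ this is the assumption on $f$.
If $\card{T} > k$, choose distinct $\vect{a}_1,\dots,\vect{a}_{k+1} \in T$ and, by induction, $g_i \in K$ with $\chi_{T \setminus \{\vect{a}_i\}} \leqq g_i$.
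At each point of $T$ at most one $g_i$ vanishes, so $\chi_T \leqq \thr(g_1,\dots,g_{k+1}) \in K$.

\ref{down:X}
Every $f \in \down K$ has a majorant $g \in K \cap X$.
This is immediate if $f \notin \Con_0$, and for $f \in \Con_0$ it holds because $K \cap X$ is a nonempty minion.
Then $f^X \leqq g$, so $f^X \in \down K$.
Hence $\down K$ is a downset of $\sqsubseteq_X$ as well.
\end{proof}

\section{Basic classes}
\label{sec:basic}

\begin{definition}
We write the elements of $\{0,1\}^2$ as $00$, $01$, $10$, $11$.
For $\rho \subseteq \{0,1\}^2$, a pair $(\vect{a},\vect{b})$ of $n$-tuples is a \emph{$\rho$-pair} if $a_i b_i \in \rho$ for all $i \in [n]$.
Let $\Pol(\rho,\leq)$ be the class of all $f \in \All$ such that $f(\vect{a}) \leq f(\vect{b})$ for every $\rho$-pair $(\vect{a},\vect{b})$ of tuples in the domain of $f$.
The classes of this form are called \emph{basic}.
\end{definition}

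\begin{table}[ht]
\begin{tabular}{c@{\qquad}cccc}
\toprule
 & $\emptyset$ & $\{01\}$ & $\{10\}$ & $\{01,10\}$ \\
\midrule
$\emptyset$ & none & $\vect{a}=\vect{0}$, $\vect{b}=\vect{1}$ & $\vect{a}=\vect{1}$, $\vect{b}=\vect{0}$ & $\vect{b}=\overline{\vect{a}}$ \\
 & $\All$ & $\All_{\leq}$ & $\All_{\geq}$ & $\Rfl$ \\
\midrule
$\{00\}$ & $\vect{a}=\vect{b}=\vect{0}$ & $\vect{a}=\vect{0}$ & $\vect{b}=\vect{0}$ & $\vect{a}\wedge\vect{b}=\vect{0}$ \\
 & $\All$ & $\All_{0*}\cup\Con$ & $\All_{1*}\cup\Con$ & $\Con$ \\
\midrule
$\{11\}$ & $\vect{a}=\vect{b}=\vect{1}$ & $\vect{b}=\vect{1}$ & $\vect{a}=\vect{1}$ & $\vect{a}\vee\vect{b}=\vect{1}$ \\
 & $\All$ & $\All_{*1}\cup\Con$ & $\All_{*0}\cup\Con$ & $\Con$ \\
\midrule
$\{00,11\}$ & $\vect{a}=\vect{b}$ & $\vect{a}\leq\vect{b}$ & $\vect{a}\geq\vect{b}$ & all \\
 & $\All$ & $\Mon$ & $\Ant$ & $\Con$ \\
\bottomrule
\end{tabular}
\medskip
\caption{The $\rho$-pairs $(\vect{a},\vect{b})$ and the class $\Pol(\rho,\leq)$, where $\rho$ is the union of the row label and the column label.}
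\label{table:basic}
\end{table}

\begin{lemma}
\label{lem:basic}
The basic classes are the eleven classes in Table~\ref{table:basic}, and they are clonoids.
Their intersections are the following eighteen classes, where $a,b \in \{0,1\}$:
\begin{equation}
\label{eq:18}
\begin{gathered}
\All, \quad \All_{\leq}, \quad \All_{\geq}, \quad \All_{=}, \quad
\All_{a*} \cup \Con, \quad \All_{*b} \cup \Con, \quad \All_{ab} \cup \Con, \quad \Con, \\
\Mon, \quad \Ant, \quad \Rfl, \quad \Rfl_{aa} \cup \Con .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Each class in the table is read off from the $\rho$-pairs shown above it.
The four cells $\All_{a*} \cup \Con$ and $\All_{*b} \cup \Con$ say that $f$ attains its minimum, or its maximum, at a given constant tuple.
In the three cells $\Con$, it attains both at the same tuple.
In the cell $\Rfl$, the inequality $f(\vect{a}) \leq f(\overline{\vect{a}})$ for all $\vect{a}$ forces equality.
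The other cells are definitions.

If $(\vect{a},\vect{b})$ is a $\rho$-pair, then so is $(\vect{a}\sigma,\vect{b}\sigma)$, so $\Pol(\rho,\leq)$ is a minion.
It is a clonoid because the members of $\MU$ are monotone.

Call the pair $f(\vect{0})f(\vect{1})$ the \emph{type} of $f$.
Each basic class other than $\Mon$, $\Ant$, $\Rfl$ consists of the constants and all functions whose type lies in a set of one of the forms
\[
\{0,1\}^2, \quad \{00,01,11\}, \quad \{00,10,11\}, \quad \{a0,a1\}, \quad \{0b,1b\}, \quad \emptyset .
\]
Intersecting these sets adds precisely $\{00,11\}$ and the four singletons, which gives the first line of \eqref{eq:18}.
The nonconstant members of $\Mon$ have type $01$, those of $\Ant$ have type $10$, and those of $\Rfl$ have type $00$ or $11$.
Hence any two of these three classes meet in $\Con$, and intersecting one of them with a class from the first line adds only $\Rfl_{00} \cup \Con$ and $\Rfl_{11} \cup \Con$.
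\end{proof}

For a clonoid $K$, let $E_K$ be the intersection of all basic classes that include $K$.

\begin{proposition}
\label{prop:key}
Every nonempty clonoid $K$ satisfies $K \cup \Con_0 = \down K \cap E_K$.
\end{proposition}

\begin{proof}
Both $\down K$ and $E_K$ include $K \cup \Con_0$.
Conversely, let $f \in \down K \cap E_K$ be $n$-ary and not in $\Con_0$, and choose $u \in K$ with $f \leqq u$.
For each true point $\vect{a}$ of $f$, let $p_{\vect{a}}$ be the conjunction of all $n$-ary members of $K$ that take the value $1$ at $\vect{a}$.
There is at least one such member, namely $u$, so $p_{\vect{a}} \in K$, and $p_{\vect{a}}(\vect{a}) = 1$.

We claim that $p_{\vect{a}} \leqq f$.
Let $\vect{b}$ be a false point of $f$, and put $\rho := \{ a_i b_i \mid i \in [n] \}$.
Then $f \notin \Pol(\rho,\leq)$.
As $f \in E_K$, it follows that $K \nsubseteq \Pol(\rho,\leq)$.
So there are $g \in K$, say $m$-ary, and a $\rho$-pair $(\vect{c},\vect{d})$ with $g(\vect{c}) = 1$ and $g(\vect{d}) = 0$.
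By the definition of $\rho$, there is $\sigma \colon [m] \to [n]$ with $c_j d_j = a_{\sigma(j)} b_{\sigma(j)}$ for all $j$.
The minor $g_\sigma \in K$ satisfies $g_\sigma(\vect{a}) = 1$ and $g_\sigma(\vect{b}) = 0$.
Hence $p_{\vect{a}}(\vect{b}) = 0$, as claimed.

Thus $f$ is the disjunction of the functions $p_{\vect{a}}$.
Since $f \leqq u$ and $f^{-1}(1) \neq \emptyset$, we conclude that
\[
f = u \wedge \bigvee_{\vect{a} \in f^{-1}(1)} p_{\vect{a}} \in K .
\qedhere
\]
\end{proof}

\section{Main result: the classification}
\label{sec:main}

\subsection{The list of clonoids}

\begin{theorem}[{Lehtonen~\cite[Theorem~6.1.1]{Leh-NU}}]
\label{thm:main}
Let $k \geq 2$ be an integer.
A class of Boolean functions is a $(\Prj,\MU)$-clonoid if and only if it is one of the following:
\begin{enumerate}[label={\upshape(\alph*)}]
\item\label{main:a} $\Uk{\Theta}$, where $\Theta \in \Id(\Few)$;
\item\label{main:b} $\Uk{\Theta} \cap (\All_{01} \cup \Con_0)$ or $\Uk{\Theta} \cap \All_{01}$, where $\emptyset \neq \Theta \in \Id(\Few_{\All_{*1}})$;
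\item\label{main:c} $\Uk{\Theta} \cap (\All_{10} \cup \Con_0)$ or $\Uk{\Theta} \cap \All_{10}$, where $\emptyset \neq \Theta \in \Id(\Few_{\All_{1*}})$;
\item\label{main:d} $\Uk{\Theta} \cap \Mon_{0*}$ or $\Uk{\Theta} \cap \Mon_{01}$, where $\emptyset \neq \Theta \in \Id(\Few_{\Mon})$;
\item\label{main:e} $\Uk{\Theta} \cap \Ant_{*0}$ or $\Uk{\Theta} \cap \Ant_{10}$, where $\emptyset \neq \Theta \in \Id(\Few_{\Ant})$;
\item\label{main:f} $\Uk{\Theta} \cap \Rfl_{00}$, where $\emptyset \neq \Theta \in \Id(\Few_{\Rfl})$;
\item\label{main:g}
$\All_{\leq}$, $\All_{\geq}$, $\All_{=}$,
$\All_{0*} \cup \Con$, $\All_{*0} \cup \Con$, $\All_{1*} \cup \Con$, $\All_{*1} \cup \Con$,
$\All_{00} \cup \Con$, $\All_{01} \cup \Con$, $\All_{10} \cup \Con$, $\All_{11} \cup \Con$,
$\Con$, $\Mon$, $\Ant$, $\Rfl$, $\Rfl_{00} \cup \Con$, $\Rfl_{11} \cup \Con$, or one of
\begin{equation}
\label{eq:9}
\All_{1*}, \;\; \All_{*1}, \;\; \All_{01} \cup \Con_1, \;\; \All_{10} \cup \Con_1, \;\; \All_{11}, \;\;
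\Con_1, \;\; \Mon_{*1}, \;\; \Ant_{1*}, \;\; \Rfl_{11}.
\end{equation}
\end{enumerate}
\end{theorem}

The first seventeen classes in \ref{main:g} are the classes in \eqref{eq:18} other than $\All$.
The next two subsections prove the two directions of the theorem.

\subsection{The listed classes are clonoids}

The classes $\Uk{\Theta}$ and the classes in \eqref{eq:18} are clonoids by Lemmata~\ref{lem:U} and \ref{lem:basic}.
By Lemma~\ref{lem:zero}, if $K$ is a clonoid, then so are $K_{a*}$, $K_{*b}$, and $K_{ab}$.
Every listed class is an intersection of clonoids obtained in this way, because
\begin{align*}
\All_{01} \cup \Con_0 &= (\All_{01} \cup \Con)_{0*}, &
\All_{01} \cup \Con_1 &= (\All_{01} \cup \Con)_{*1}, \\
\All_{10} \cup \Con_0 &= (\All_{10} \cup \Con)_{*0}, &
\All_{10} \cup \Con_1 &= (\All_{10} \cup \Con)_{1*}.
\end{align*}

\subsection{Every clonoid is listed}

Let $K$ be a clonoid, and put $\Theta := \Theta_K$.
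By Lemma~\ref{lem:down}\ref{down:U}, $\Theta \in \Id(\Few)$ and $\down K = \Uk{\Theta}$.
If $K \subseteq \Con_0$, then $K = \down K$ appears in \ref{main:a}.
Assume therefore that $K \nsubseteq \Con_0$.
Then $\Theta \neq \emptyset$, and Proposition~\ref{prop:key} gives
\begin{equation}
\label{eq:key}
K \cup \Con_0 = \down K \cap E_K .
\end{equation}

\emph{Case 1: $K \cap \All_{11} \neq \emptyset$.}
Identifying all arguments of a function in $K \cap \All_{11}$ gives a constant $1$ function, so $\Con_1 \subseteq K$ and $\down K = \All$.
Hence $K \cup \Con_0 = E_K$, which is one of the classes in \eqref{eq:18}.
If $\Con_0 \subseteq K$, then $K = E_K$ is either $\All = \Uk{\Theta}$ or one of the first seventeen classes in \ref{main:g}.

Otherwise, by Lemma~\ref{lem:zero}, $K = E_K \setminus \Con_0$ and $K$ is included in $\All_{1*}$ or $\All_{*1}$.
In particular, $E_K$ does not contain addition modulo $2$.
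This rules out $\All$, $\All_{\leq}$, $\All_{\geq}$, $\All_{=}$, $\All_{0*} \cup \Con$, $\All_{*0} \cup \Con$, $\All_{00} \cup \Con$, $\Rfl$, and $\Rfl_{00} \cup \Con$.
Removing $\Con_0$ from the other nine classes in \eqref{eq:18} gives the nine classes in \eqref{eq:9}.

\smallskip
\emph{Case 2: $K \cap \All_{11} = \emptyset$.}
Then also $\down K \cap \All_{11} = \emptyset$.
So by \eqref{eq:key}, $K \cup \Con_0$ is the intersection of $\down K$ with the classes $D = B \setminus \All_{11}$, where $B$ runs through the basic classes that include $K$.
Each such $D$ includes $K$.
If $B$ is one of $\All$, $\All_{\leq}$, $\All_{\geq}$, $\All_{0*} \cup \Con$, $\All_{*0} \cup \Con$, $\Con$, then $D$ is one of $\All \setminus \All_{11}$, $\All_{0*}$, $\All_{*0}$, $\Con_0$.
In that case $D$ is closed under minorants, so it includes $\down K$ and can be omitted from the intersection.
The five remaining possibilities are shown below, each with a class $X \in \mathcal{X}$ that includes $D \setminus \Con_0$.
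\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc}
B & \All_{*1} \cup \Con & \All_{1*} \cup \Con & \Mon & \Ant & \Rfl \\
\hline
D & \All_{01} \cup \Con_0 & \All_{10} \cup \Con_0 & \Mon_{0*} & \Ant_{*0} & \Rfl_{00} \\
X & \All_{*1} & \All_{1*} & \Mon & \Ant & \Rfl
\end{array}
\]

Suppose that none of these five classes $B$ includes $K$.
Then $K \cup \Con_0 = \down K$, and $\Con_0 \subseteq K$ by Lemma~\ref{lem:zero}.
Hence $K = \Uk{\Theta}$ appears in \ref{main:a}.

Suppose that at least one of them includes $K$.
Any two of the five classes $D$ are comparable or meet in $\Con_0$, and $K \nsubseteq \Con_0$.
So there is a least one that includes $K$, and for this $D$ we have
\[
K \cup \Con_0 = \Uk{\Theta} \cap D .
\]
By Lemma~\ref{lem:down}\ref{down:X}, $\Theta \in \Id(\Few_X)$ for the corresponding $X$.
If $\Con_0 \subseteq K$, then $K = \Uk{\Theta} \cap D$ is the first class in one of \ref{main:b}--\ref{main:e} or the class in \ref{main:f}.
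If $\Con_0 \nsubseteq K$, then Lemma~\ref{lem:zero} shows that $D \neq \Rfl_{00}$ and $K = \Uk{\Theta} \cap (D \setminus \Con_0)$.
Here $D \setminus \Con_0$ is $\All_{01}$, $\All_{10}$, $\Mon_{01}$, or $\Ant_{10}$, so $K$ is the second class in one of \ref{main:b}--\ref{main:e}.
This completes the proof of Theorem~\ref{thm:main}.
\qed

\section{Final remarks}
\label{sec:final}

The function $\thr$ was used only in the induction step of Lemma~\ref{lem:down}\ref{down:U}, and nothing else depends on $k$ being finite.
For $k = \infty$ that step never occurs.
Theorem~\ref{thm:main}, which is stated in \cite{Leh-NU} for finite $k$, therefore holds for $k = \infty$ as well, with $\All^{[\leq \infty]} = \All$.

The proof in \cite{Leh-NU} also yields the covering relation of the lattice of clonoids, which is not part of Theorem~\ref{thm:main} and which we have not needed.
Generating sets, on the other hand, are easily handled by Proposition~\ref{prop:key}.
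Let $K$ be the clonoid generated by a nonempty set $G$.
Since the basic classes are clonoids, $E_K$ is the intersection of those that include $G$.
Next, let $\Theta$ be the set of all $f \in \Few$ with $f \sqsubseteq g$ for some $g \in G$.
Then $\Theta \subseteq \Theta_K$, because $\down K$ is a downset that includes $G$, and $\Theta_K \subseteq \Theta$, because the clonoid $\Uk{\Theta}$ includes $G$ and hence $K$.
By Proposition~\ref{prop:key} and Lemma~\ref{lem:zero}, we obtain $K = (\Uk{\Theta} \cap E_K) \setminus \Con_0$ if $G \subseteq \All_{1*}$ or $G \subseteq \All_{*1}$, and $K = \Uk{\Theta} \cap E_K$ otherwise.

\end{document}
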